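\documentclass[10pt,oneside]{amsart}
\usepackage{latexsym,amssymb,amsfonts,amsmath}

\makeatletter
\renewcommand{\@secnumfont}{\bfseries}
\makeatother

\newcommand{\QED}{\hfill $\Box$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cX}{\mathcal X}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large \bf
An asymptotic formula for the number of \\ \vspace*{0.3em}
finite group actions on a surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1em}

{\small \begin{center}{\bf Abstract}\end{center}

Let $t(g)$ be the number of topological types of finite group actions on a
closed oriented surface of genus $g$, that is, the number of conjugacy classes
of finite subgroups of its mapping class group. Starting from the description
of abelian actions by M\"uller and Sarkar \cite{ms}, we prove an asymptotic
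formula for $t(g)$, with relative error $O(e^{-c\sqrt g})$. Its main term is an
explicit sum over the branching data of abelian groups. In particular, almost
all finite subgroups of the mapping class group are abelian, up to conjugacy.

The formula depends on the arithmetic of $g-1$, even on a logarithmic scale.
The quotient $\log t(g)/\sqrt g$ tends to $2\sqrt2\log2$ along a set of
density one, tends to $4\log2$ along $g=4^j+1$, and has every number in between
as a limit point. Finally, we find the growth of the number of pairs of a
group and a signature, for which Anderson and Wootton gave a quadratic lower
bound.

Mathematics Subject Classification (MSC2020):
57M60; 14H37, 20H10, 57K20, 05A16.
}

\begin{center}\small {\bf Contents}

\begin{tabular}{rp{240pt}r}
\ref{introsec} & Introduction \dotfill & \pageref{introsec}\\
\ref{presec} & Groups acting on surfaces \dotfill & \pageref{presec}\\
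\ref{multisec} & Weighted multisets \dotfill & \pageref{multisec}\\
\ref{handlesec} & Removing handles \dotfill & \pageref{handlesec}\\
\ref{absec} & Abelian groups \dotfill & \pageref{absec}\\
\ref{braidsec} & Braid orbits \dotfill & \pageref{braidsec}\\
\ref{nonabsec} & Non-abelian groups \dotfill & \pageref{nonabsec}\\
\ref{mainsec} & The main result \dotfill & \pageref{mainsec}\\
\ref{exsec} & Examples: Special genera \dotfill & \pageref{exsec}\\
\ref{sigsec} & Counting signatures \dotfill & \pageref{sigsec}\\
\end{tabular}
\end{center}

\section{\bf Introduction}\label{introsec}

\subsection{Counting group actions}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$. Two finite
groups of orientation-preserving homeomorphisms of $\Sigma_g$ have the same
{\bf topological type} if they are conjugate under an orientation-preserving
homeomorphism. There are finitely many types, and we denote their number by
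$t(g)$. By Kerckhoff's Theorem \cite{ker}, this is also the number of conjugacy
classes of finite subgroups of the mapping class group of $\Sigma_g$.

For small $g$ the types have been listed, by hand in \cite{bro} and by computer
in \cite{cgp,kns}; see also \cite{bre}. For groups of prime order and for
elementary abelian groups there are enumerations in \cite{har,bw}. The
{\bf counting problem} for general $g$ is discussed by Anderson and Wootton
\cite{aw}, who see little hope for an exact answer. With $t(g)$ as their
motivation, they consider the number $a(g)\leq t(g)$ of pairs consisting of a
group and a signature with which it acts on $\Sigma_g$, and they show that
$a(g)$ grows at least quadratically. In \cite{aw2} they observe that the growth
is irregular, and suggest that the divisors of $g-1$ are partly responsible.

Many more actions, of elementary abelian $2$-groups in special genera, are
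constructed by L\"onne and Penegini \cite{lp}. The growth of the number of
periodic mapping classes is studied by Kong, Liu and Wang \cite{klw}, and we
claim no novelty for statements on cyclic groups alone. We know of no
asymptotic formula in the literature for $t(g)$, or for $\log t(g)$.

\subsection{Our approach}\label{approach}
M\"uller and Sarkar \cite{ms} describe the branching data of an abelian
$p$-group by linear inequalities and a parity condition. They then use
$p$-adic expansions to show that, for large invariants, every genus from the
minimum on is attained, subject only to Kulkarni's congruence. We apply this
idea to a different question: instead of asking whether some datum has genus
$g$, we count the actions belonging to all the data of genus $g$.

Let $A$ be a non-trivial abelian group of order $n$ and exponent $m$, having
$o_d$ elements of order $d$. Let $\ell$ be the number of factors of largest
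order in a decomposition of its Sylow $2$-subgroup into non-trivial cyclic
groups. We put
$$ (N(A),\theta(A)):=\left\{\begin{array}{ll}
(n/m,\,1), & \textrm{if } \ell=0,\\
(n/m,\,2), & \textrm{if } \ell=1,\\
(n/(2m),\,1), & \textrm{if } \ell\geq2.
\end{array}\right. $$
A {\bf datum} of genus $g$ consists of numbers $h,r_d\in\N_0$, for $1<d\mid m$,
such that $2g-2=n\cdot(2h-2+\sum_d r_d(1-\frac1d))$. Summing over these data,
let
$$ P(A,g):=\sum_{(r_d;h)}\ \prod_{1<d\mid m}\binom{o_d+r_d-1}{r_d}. $$
Let $\mathcal A(g)$ be the set of isomorphism types of abelian groups $A$ with
$1<|A|\leq g$ and $N(A)\mid g-1$. Then we define
$$ M(g):=\sum_{A\in\mathcal A(g)}\frac{\theta(A)\cdot P(A,g)}{|A|\cdot|\Aut(A)|} $$
and, writing $|x|$ for the order of $x$,
$$ \Phi(g):=\max_{A\in\mathcal A(g)}\ \min_{\beta>0}\bigg(\frac{2g\beta}{|A|}
-\sum_{0\neq x\in A}\log\big(1-e^{-\beta(1-1/|x|)}\big)\bigg). $$

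\subsection*{Main Theorem (\ref{mainthm})}
There is $c>0$ such that
$$ t(g)=\big(1+O(e^{-c\sqrt g})\big)\cdot M(g)\quad\textrm{and}\quad
\log t(g)=\Phi(g)+O(g^{1/3}\log^2g), $$
and such that the proportion of types having a non-abelian group is
$O(e^{-c\sqrt g})$.

\bigskip

We do not make $c$ explicit. The paper is arranged as follows.
{\bf Section \ref{presec}} collects the known results we need.

{\bf Section \ref{multisec}:}
We estimate the numbers $P(A,g)$. The expansion argument of \cite[(3.3)]{ms}
reappears in (\ref{fillprop}): any collection of branch points that is not too
heavy can be completed, by a few more, to one of genus exactly $g$.

{\bf Sections \ref{handlesec} and \ref{absec}:}
We show that the handles of the orbit surface contribute little, and we count
the actions of an abelian group. The factor $\theta(A)$ comes from the parity
condition in \cite[(4.4), (4.5)]{ms}.

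{\bf Sections \ref{braidsec} and \ref{nonabsec}:}
We bound the number of braid orbits in an arbitrary finite group, see
(\ref{braidcomment}), and deduce that every non-abelian group is outnumbered by
an abelian one acting in the same genus.

{\bf Sections \ref{mainsec} and \ref{exsec}:}
We prove the Main Theorem and evaluate $\Phi(g)$. It turns out that
$t(g)=4^{(1+o(1))\sqrt{2g}}$ for almost all $g$, while
$t(g)=16^{(1+o(1))\sqrt g}$ for $g=4^j+1$, and that the limit points of
$\log t(g)/\sqrt g$ form the interval $[2\sqrt2\log2,\,4\log2]$.

{\bf Section \ref{sigsec}:}
For the quantity of Anderson and Wootton we show that
$\log\log a(g)\sim\log2\cdot\log g/\log\log g$.

\subsection{Braid orbits}\label{braidcomment}
The Conway--Parker Theorem, see \cite{fv}, classifies the braid orbits on
generating tuples in a fixed group once each conjugacy class in use occurs
often enough. This does not apply here. In the range that dominates $t(g)$,
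both the group order and the number of branch points are about $\sqrt g$, so a
class may well occur only once. Sorting the tuples is not enough either, since
it distinguishes all the reflections in a dihedral group.

Instead of classifying the orbits, we choose a random total order on the group
and consider the lexicographically least tuple in each orbit. We show in
(\ref{alphathm}) that these tuples use small alphabets, which on average are no
larger than a set of class representatives of a subgroup.

\section{\bf Groups acting on surfaces}\label{presec}

Throughout, $G$ is a finite group of order $n$. We write $x^y:=y^{-1}xy$ and
$[a,b]:=aba^{-1}b^{-1}$. Let $t(G,g)$ be the number of types whose group is
isomorphic to $G$.

\subsection{Generating vectors}\label{vectors}
The {\bf weight} of $1\neq x\in G$ is $w(x):=1-1/|x|\in[\frac12,1)$. The weight
$W(X)$ of a tuple or multiset $X$ of non-trivial elements is the sum of the
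weights of its entries. Let
$$ T:=2+\frac{2g-2}{n}. $$
A {\bf generating vector} consists of {\bf handles}
$(a_1,b_1),\dotsc,(a_h,b_h)\in G^2$ and a tuple $X=(x_1,\dotsc,x_r)$ of
non-trivial elements, which together generate $G$, such that
$$ \prod_{i=1}^h[a_i,b_i]\cdot\prod_{j=1}^rx_j=1\quad\textrm{and}\quad 2h+W(X)=T. $$
We use the following standard facts; see \cite{bro,har,kns}.

{\bf i)} Every generating vector defines an action of $G$ on $\Sigma_g$, with
signature $(h;|x_1|,\dotsc,|x_r|)$, and every type arises in this way.

{\bf ii)} The type is unchanged by automorphisms of $G$. It is also unchanged
by those automorphisms of the free group on the symbols $a_i,b_i,x_j$ which fix
the above product and permute the conjugacy classes of the $x_j$.

{\bf iii)} The type determines the multiset of the conjugacy classes of the
$x_j$, up to $\Aut(G)$.

\subsection{Moves}\label{moves}
The following substitutions on adjacent entries, and their inverses, are as in
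(\ref{vectors}.ii):
$$ \begin{array}{ll}
\textrm{(M1)} & (x,y)\mapsto(y,x^y);\\
\textrm{(M2)} & (a,b)\mapsto(a,ba)\quad\textrm{and}\quad(a,b)\mapsto(ab,b);\\
\textrm{(M3)} & (a,b,a',b')\mapsto(a',b',a^z,b^z),\quad\textrm{where }z=[a',b'];\\
\textrm{(M4)} & (a,b,a',b')\mapsto(aa',\,a'^{-1}b,\,qa'q^{-1},\,b'q^{-1}),
                \quad\textrm{where }q=a'^{-1}ba;\\
\textrm{(M5)} & (a,b,x)\mapsto(ax,\,x^{-1}b,\,qxq^{-1}),
                \quad\textrm{where }q=x^{-1}ba.
\end{array} $$
For the last two, use the identity $[a,b]x=[ax,x^{-1}b]\cdot qxq^{-1}$. They
are invertible because $qxq^{-1}$ is the conjugate of $x$ by the product
$(x^{-1}b)(ax)$ of the new entries. The classes of tuples $X$ under (M1) are
the {\bf braid orbits}.

\subsection{Kulkarni's Theorem}\label{kulkarni}
Let $m$ be the exponent of $G$. Put $N(G):=n/m$ if $n$ is odd, or if in a Sylow
$2$-subgroup the elements of non-maximal order form a subgroup of index $2$.
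Otherwise put $N(G):=n/(2m)$. If $G$ acts on $\Sigma_g$, then $N(G)$ divides
$g-1$; see \cite{kul} and \cite[(2.3)]{ms}. For abelian groups this agrees with
(\ref{approach}). In particular $N(\Z_n)=1$, and $N(\Z_2^k)=2^{k-2}$ for
$k\geq2$.

\subsection{Counting groups}\label{groups}
If $G$ acts on $\Sigma_g$, then $n\leq84(g-1)$ by the Hurwitz bound. By Pyber's
Theorem \cite{pyb}, which relies on the classification of finite simple groups,
there are $\exp(O(\log^3n))$ groups of order at most $n$. Since every subgroup
of $G$ has a generating set of at most $\log_2n$ elements, $G$ has
$\exp(O(\log^2n))$ subgroups and automorphisms.

From now on $g$ is large. The letter $c$ denotes positive absolute constants,
which may change from line to line.

\section{\bf Weighted multisets}\label{multisec}

\subsection{Generating functions}\label{genfun}
For $y>0$ let
$$ \varphi(y):=-\log(1-e^{-y})=\log\Big(1+\frac1{e^y-1}\Big). $$
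This is a decreasing function, with $\varphi(y)\leq\log(1+\frac1y)$ and
$\varphi(y)\leq\frac1{e^y-1}$. Moreover $y\varphi(y)\leq(\log2)^2$, because
$\log z\cdot\log(1-z)$ is largest on $(0,1)$ at $z=\frac12$. Indeed, this
function is symmetric about $\frac12$, and its derivative has the sign of
$(1-z)\log(1-z)-z\log z$, which is concave on $[0,\frac12]$ and vanishes at
both ends.

For $\Lambda\subseteq G\setminus\{1\}$ and $\beta>0$, the sum of
$e^{-\beta W(X)}$ over all multisets $X$ on $\Lambda$ equals
$\prod_{x\in\Lambda}e^{\varphi(\beta w(x))}$. Hence the number of these
multisets of weight at most $T$ is bounded by
\begin{equation}\label{count}
\exp\bigg(\beta T+\sum_{x\in\Lambda}\varphi(\beta w(x))\bigg).
\end{equation}
For a finite group $H$, summing over its non-trivial conjugacy classes $C$, let
$$ Z_H(\beta):=\sum_C\varphi(\beta w(C))\quad\textrm{and}\quad
\kappa(H):=\sum_C\frac1{w(C)}. $$
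Then $Z_H(\beta)\leq(\log2)^2\kappa(H)/\beta$. For a non-trivial abelian group
$A$ of order $n$ let
$$ S(A,g):=\min_{\beta>0}\Big(\frac{2g\beta}n+Z_A(\beta)\Big), $$
so that $\Phi(g)=\max_{A\in\mathcal A(g)}S(A,g)$. Putting
$c_0:=2\sqrt2\log2=1.9605\ldots$, we get
\begin{equation}\label{kappa}
S(A,g)\leq c_0\cdot\sqrt{g\cdot\kappa(A)/n}.
\end{equation}

Let $\cX(A,g)$ be the set of multisets $X$ on $A\setminus\{0\}$ such that
$T-W(X)\in2\N_0$. Grouping the entries of $X$ by their orders shows that
$|\cX(A,g)|=P(A,g)$.

\subsection{Critical orders}\label{critical}
Let $\nu:=n/\sqrt g$. We call $n$, and any group of order $n$, {\bf critical}
if $\frac1{100}\leq\nu\leq100$.

{\bf i)} Let $n\leq84g$ be non-critical. For $\beta=2y$ we have
$$ \beta T+n\varphi(\beta/2)\leq\big(4y/\nu+\nu\varphi(y)\big)\sqrt g+4y. $$
Taking $y:=\nu^2$ if $\nu<\frac1{100}$, and $y:=2\log\nu$ if $\nu>100$, makes
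the bracket less than $1$. Thus there are at most $\exp(\sqrt g+O(\log g))$
multisets of weight at most $T$ on $G\setminus\{1\}$, and in the abelian case
$S(A,g)\leq\sqrt g+O(\log g)$.

{\bf ii)} Let $A$ be critical. The number $\beta$ attaining $S(A,g)$ is given by
$$ \sum_{x\neq0}\frac{w(x)}{e^{\beta w(x)}-1}=\frac{2g}n. $$
Each summand lies between $\frac1{2(e^\beta-1)}$ and $\frac1\beta$. Hence
$\beta$ lies in a fixed compact subset of $(0,\infty)$, and this remains true
if $g$ is replaced by any real number in $[g/2,g]$. In particular
$\beta T+Z_A(\beta)=S(A,g)+O(1)$.

{\bf iii)} For $r,k>0$ we have
$$ \min_{\beta>0}\big(r\beta+k\varphi(\beta)\big)
=r\log\Big(1+\frac kr\Big)+k\log\Big(1+\frac rk\Big). $$
Let $A_0$ be the cyclic group of order $n=\lfloor(2g)^{1/4}\rfloor^2$. Then
$A_0\in\mathcal A(g)$ and $Z_{A_0}(\beta)\geq(n-1)\varphi(\beta)$. Both $2g/n$
and $n-1$ are $\sqrt{2g}+O(g^{1/4})$, and so
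\begin{equation}\label{cyclic}
\Phi(g)\geq S(A_0,g)\geq c_0\sqrt g-O(g^{1/4}).
\end{equation}
By i), the maximum defining $\Phi(g)$ is therefore attained by a critical group.

\subsection{Proposition}\label{fillprop}
Let $A\in\mathcal A(g)$ have exponent $m$. Let $L:=2+\sum_q(p-1)$, where
$q=p^i$ runs through the prime powers greater than $1$ dividing $m$. Then every
multiset $X$ on $A\setminus\{0\}$ with $W(X)\leq T-L$ becomes an element of
$\cX(A,g)$ on adjoining at most $L$ entries.

\subsection*{Proof}
Since $N(A)\mid g-1$, we have $T-W(X)\in\frac1m\Z$. By partial fractions, and a
$p$-adic expansion for each $p\mid m$, there are digits $0\leq k_q<p$ with
$$ T-W(X)+\sum_qk_q/q\in\Z. $$
Adjoining $k_q$ entries of order $q$, for each $q$, makes $T-W(X)$ an integer.
If $m$ is odd, then $T$ and all weights have even numerator and odd
denominator, so this integer is even. If $m$ is even and the integer is odd, we
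adjoin two involutions. We have added weight at most $L$, so $T-W(X)$ is still
non-negative.
\QED

\subsection{Theorem}\label{lowerthm}
There is $A\in\mathcal A(g)$ with $\log P(A,g)\geq\Phi(g)-O(g^{1/3}\log^2g)$.

\subsection*{Proof}
Let $A$ be a critical group attaining $\Phi(g)$. Suppose that $n$ has a prime
divisor $p>n^{2/3}$. Then all but $n/p$ elements have order at least $p$, so
$\kappa(A)\leq n+O(n^{1/3})$. By \eqref{kappa} and \eqref{cyclic} we may then
replace $A$ by $A_0$, losing $O(g^{1/4})$. Thus we may assume that no prime
divisor of $n$ exceeds $n^{2/3}$, whence $L=O(g^{1/3}\log g)$.

Define $g'$ by $2g'/n=T-L-n^{2/3}$, and let $\beta$ attain $S(A,g')$. Choose a
random multiset, giving $X$ the probability $\exp(-\beta W(X)-Z_A(\beta))$. Its
multiplicities are independent geometric variables. By (\ref{critical}.ii), its
weight has mean $2g'/n$ and variance $O(n)$. So with probability at least
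$\frac12$ we have $|W(X)-2g'/n|\leq n^{2/3}$. Each such $X$ has probability
$\exp(-S(A,g')+O(n^{2/3}))$. Hence there are at least
$\exp(S(A,g')-O(n^{2/3}))$ multisets of weight at most $T-L$.

Using the same $\beta$ for $g$ gives $S(A,g)\leq S(A,g')+O(L+n^{2/3})$. Now
apply (\ref{fillprop}), noting that an element of $\cX(A,g)$ arises from at
most $n^L$ multisets.
\QED

\section{\bf Removing handles}\label{handlesec}

In this section two sequences of handles in $G$ are called {\bf equivalent} if
they are related by (M2), (M3) and (M4). Dunfield and Thurston \cite{dt} find a
trivial handle by the pigeonhole principle when $h>n$. We need to go below this
range, and so we combine their argument with a growth argument for product
sets, in the manner of Olson \cite{ols}.

\subsection{Lemma}\label{handlelem}
There is an absolute constant $C$ such that, for $n\geq2$, every sequence
$\sigma$ of $h\geq C\sqrt n\log n$ handles is equivalent to one with $a_1=1$.

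\subsection*{Proof}
Let $F(\sigma)$ be the set of entries $a_1$ of the sequences equivalent to
$\sigma$. By (M3) a handle can be moved to the left unchanged. So $F(\sigma)$
contains $F(\tau)$ for every terminal part $\tau$ of an equivalent sequence. It
contains all $a_i$ and $a_ib_i$, hence generates the same subgroup
$\langle\sigma\rangle$ as the entries of $\sigma$. By (M3), (M4) and induction
on $k$, it also contains every product $a_{i_1}\cdots a_{i_k}$ with $k\geq1$
and $i_1<\cdots<i_k$.

Suppose that $1\notin F(\sigma)$. Then, in any terminal part $\tau$ as above,
the initial products of the $a_i$ are distinct. Thus $|F(\tau)|$ is at least
the length of $\tau$; in particular $h\leq n$.

Starting with $\tau_0:=\sigma$, we do the following for $0\leq t<h/2$. Let
$H_t:=\langle\tau_t\rangle$. Let $U_t\subseteq H_t$ consist of the ordered
subproducts, the empty one included, of those previously chosen $z_j$ for which
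$H_j=H_t$. Choose $z_t\in F(\tau_t)$ maximizing $|U_tz_t\setminus U_t|$.
Replace $\tau_t$ by an equivalent sequence beginning with $z_t$, and delete its
first handle to get $\tau_{t+1}$. No element of $F(\tau_t)$ has its inverse in
$U_t$, since $1\notin F(\sigma)$. Hence $\rho_t:=|U_t|/|H_t|$ satisfies
$\frac1n\leq\frac{\rho_t}{1-\rho_t}\leq n$.

Consider the Cayley graph of $H_t$ with respect to $F(\tau_t)^{\pm1}$. Every
third vertex of a geodesic gives disjoint closed neighbourhoods, each of size
at least $h/2$. So the diameter is at most $1/\delta$, where $\delta:=h/(6n)$.
The function $y\mapsto|U_ty\setminus U_t|$ on $H_t$ is subadditive, is
invariant under inversion, and has mean $(1-\rho_t)|U_t|$. Therefore
$$ |U_tz_t\setminus U_t|\geq\delta(1-\rho_t)|U_t|. $$
If $H_{t+1}=H_t$, this gives $\rho_{t+1}\geq\rho_t+\delta\rho_t(1-\rho_t)$, so
that $\frac{\rho_t}{1-\rho_t}$ is multiplied by at least $1+\delta$. Thus $H_t$
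stays constant for $O(\delta^{-1}\log n)$ steps, and it decreases at most
$\log_2n$ times. We conclude that $h=O(\frac nh\log^2n)$, which is false for
large $C$.
\QED

\subsection{Proposition}\label{handleprop}
Let $n\leq84g$. For each braid orbit, the generating vectors whose tuple $X$
lies in it define at most $\exp(O(g^{1/3}\log^2g))$ types.

\subsection*{Proof}
The orbit determines $h\leq T/2$, and it suffices to bound the number of
equivalence classes of sequences of $h$ handles. If $n\geq g^{2/3}$, then
$h\leq g^{1/3}+1$, and the trivial bound $n^{2h}$ suffices. So let
$2\leq n<g^{2/3}$.

By (M3), a handle $(1,b)$ can be moved past any other without changing either
of them. If it directly follows $(a_i,b_i)$, then (M4) multiplies $b$ on the
right by $(b_ia_i)^{-1}$ and changes nothing else. Doing this between a move
(M2) and its inverse multiplies $b$ by $b_i^{-1}$ instead. Hence $b$ can be
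multiplied by any element of the subgroup generated by the other handles.

Now split off handles $(1,b)$ by (\ref{handlelem}), as long as at least
$C\sqrt n\log n$ handles remain. At each step either $b$ can be replaced by
$1$, or the subgroup generated by the remaining handles becomes smaller. The
latter happens at most $\log_2n$ times. So each class contains a sequence in
which all but the last $O(\sqrt n\log n)$ handles are $(1,1)$. This leaves
$\exp(O(\sqrt n\log^2n))$ classes.
\QED

\section{\bf Abelian groups}\label{absec}

We write abelian groups additively, and $\sum X$ for the sum of the entries of
$X$. Part ii) of the following proof is a special case of Edmonds'
classification of abelian actions \cite{edm}.

\subsection{Theorem}\label{abthm}
For critical $A\in\mathcal A(g)$ we have
$$ t(A,g)=\frac{\theta(A)\cdot P(A,g)}{n\cdot|\Aut(A)|}
+O\big(e^{S(A,g)-c\sqrt g}\big). $$

\subsection*{Proof}
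Let $\beta$ attain $S:=S(A,g)$, and let $q_x:=e^{-\beta w(x)}$. By
(\ref{critical}.ii), the numbers $q_x$ are bounded away from $0$ and $1$. Braid
orbits in $A$ are just multisets.

{\bf i)} Call a multiset {\bf degenerate} if it lies in a proper subgroup, or
is fixed by an automorphism $\alpha\neq1$. Restricting to a proper subgroup
removes at least $n/2$ terms from the sum in \eqref{count}. An automorphism
$\alpha\neq1$ moves at least $n/2$ elements. In the generating function of the
$\alpha$-invariant multisets, a cycle of length $k\geq2$ contributes
$\varphi(k\beta w(x))\leq\varphi(\beta w(x))$ instead of
$k\varphi(\beta w(x))$. In both cases the exponent drops by at least $cn$. By
(\ref{groups}) there are therefore $O(e^{S-c\sqrt g})$ degenerate multisets of
weight at most $T$. By (\ref{handleprop}) they give $O(e^{S-c\sqrt g})$ types.

{\bf ii)} Let $X\in\cX(A,g)$ be non-degenerate with $\sum X=0$. Together with
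trivial handles it forms a generating vector. Every other choice of handles
gives the same type. Indeed, (M1) and (M3) permute the entries and the handles,
and (M5) adds $(x,-x)$ to a handle, for any entry $x$ of $X$. Applying (M5)
between $(a,b)\mapsto(a,b-a)$ and its inverse adds $(x,0)$. As $X$ generates
$A$, all handles can be made trivial.

By (\ref{vectors}), the types not covered by i) thus correspond to the
$\Aut(A)$-orbits on these multisets, and all these orbits are regular. It
remains to show that the number of $X\in\cX(A,g)$ with $\sum X=0$, namely
$$ \frac1n\sum_\chi\Sigma_\chi,\quad\textrm{where}\quad
\Sigma_\chi:=\sum_{X\in\cX(A,g)}\chi\big({\textstyle\sum}X\big), $$
equals $\theta(A)P(A,g)/n+O(e^{S-c\sqrt g})$. Here $\chi$ runs through the
characters of $A$.

{\bf iii)} Suppose that $\chi\circ\alpha\neq\chi$ for some $\alpha\in\Aut(A)$.
The number $\Sigma_\chi$ is a sum of $O(T)$ coefficients, in degrees at most
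$nT$, of the power series
$$ \prod_{x\neq0}\big(1-\chi(x)u^{nw(x)}\big)^{-1}. $$
For $|u|=e^{-\beta/n}$ write $\chi(x)u^{nw(x)}=q_x\zeta_x$, where
$|\zeta_x|=1$. The non-trivial character $(\chi\circ\alpha)/\chi$ has mean
zero, so its real part is at most $\frac12$ on at least $n/3$ elements $x$. For
these we get $|\zeta_{\alpha(x)}-\zeta_x|\geq1$, since $w(\alpha(x))=w(x)$.
Hence $|\zeta_x-1|\geq\frac12$ for at least $n/6$ elements. From
$$ |1-q_x\zeta_x|^2=(1-q_x)^2+q_x|1-\zeta_x|^2 $$
we see that the series is bounded by $\exp(Z_A(\beta)-cn)$ on this circle.
Cauchy's estimate gives $\Sigma_\chi=O(e^{S-c\sqrt g})$.

{\bf iv)} Let $\chi$ be $\Aut(A)$-invariant. Invariance under $x\mapsto-x$
gives $\chi^2=1$. Write the Sylow $2$-subgroup as $\bigoplus\langle y_i\rangle$.
If $i\neq j$ and $|y_j|\leq|y_i|$, then $y_i\mapsto y_i+y_j$ defines an
automorphism, so $\chi(y_j)=1$. Hence $\chi=1$, unless $\theta(A)=2$. In that
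case there is exactly one further invariant character $\chi_0$, which takes the
value $-1$ precisely when $m/|x|$ is odd, $m$ being the exponent of $A$.

In the latter case $m$ is even, so $\chi_0(x)=(-1)^{mw(x)}$. For
$X\in\cX(A,g)$ the integer
$$ m\cdot W(X)=m(2-2h)+2(g-1)/N(A) $$
is even, and so $\chi_0(\sum X)=1$. Thus there are $\theta(A)$ invariant
characters, each with $\Sigma_\chi=P(A,g)$.
\QED

\section{\bf Braid orbits}\label{braidsec}

Given a total order $\preceq$ on $G$, we call a tuple {\bf reduced} if it is
lexicographically least in its braid orbit.

\subsection{Lemma}\label{redlem}
If $(x_1,\dotsc,x_r)$ is reduced, then $x_1\preceq\cdots\preceq x_r$. Moreover
$x_i\preceq x_i^{\,v}$ whenever $v=x_{j_1}\cdots x_{j_k}$ with
$i<j_1<\cdots<j_k$.

\subsection*{Proof}
The first statement is immediate from (M1). For the second, carry the $i$-th
entry to the right. Pass the positions $j_1,\dotsc,j_k$ by
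$(x,y)\mapsto(y,x^y)$, and the other positions by $(x,y)\mapsto(xyx^{-1},x)$.
Entries not yet reached are unchanged, so the carried entry becomes
$x_i^{\,v}$. Now move it back to position $i$, unchanged, by (M1). The first
$i-1$ entries have not been touched.
\QED

\subsection{Lemma}\label{seglem}
For $B,D\in\N$ there is $s=s(B,D)$ with the following property. If $n>B$, then
every sequence in $G$ can be cut into at most $s$ consecutive segments, each of
one of these kinds:

{\bf I)} a single entry;

{\bf II)} a segment generating a subgroup of index greater than $B$;

{\bf III)} a segment contained in a subgroup $H$ of index at most $B$, and
followed in the sequence by $D$ consecutive blocks, each of which generates $H$.

\subsection*{Proof}
Let the sequence generate $H$; we may assume that $[G:H]\leq B$. Cut off the
shortest terminal block generating $H$. Repeat this until $D$ blocks have been
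cut off, or until the rest no longer generates $H$. The rest is then of kind
III, or generates a proper subgroup of $H$. Each block is a single entry
followed by a sequence generating a proper subgroup of $H$. So we can recurse
on at most $D+1$ sequences, for which the index has at least doubled. The
recursion has depth at most $1+\log_2B$.
\QED

\subsection{Theorem}\label{alphathm}
For $\eta>0$ there is $n_0$ such that the following holds whenever
$n=|G|\geq n_0$. Let $f:G\longrightarrow[0,1]$ be a class function, and let
$f^*$ be the maximum, over $H\leq G$, of the sum of $f$ over representatives of
the conjugacy classes of $H$. Then there are a total order on $G$ and at most
$e^{\eta n}$ subsets $\Lambda\subseteq G$, each with
$$ \sum_{x\in\Lambda}f(x)\leq f^*+\eta n, $$
such that the entries of any reduced tuple lie in one of these subsets.

\subsection*{Proof}
Fix an integer $B\geq\max\{2,4/\eta\}$. Let $D:=B^2$ and $s:=s(B,D)$, and fix
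an integer $K\geq4s/\eta$. Implied constants may depend on $\eta$.

Call a conjugacy class of $G$ {\bf small} if it has at most $D$ elements, and
{\bf large} otherwise. Partition $G$ into {\bf cells}, namely the small classes
and the single elements of the large classes. Give the cells independent labels,
uniformly distributed in $[0,1)$, and let $\lambda(x)$ be the label of the cell
of $x$. Order $G$ by the labels, and each cell by an order fixed in advance.

{\bf i)} Let $[G:H]\leq B$. An {\bf $H$-list} $\mathbf y=(y_1,\dotsc,y_l)$ is a
concatenation of $D$ generating sequences of $H$, each of length at most
$\log_2n$. Let $\Omega$ be the set of ordered subproducts of $\mathbf y$ with
at most $B$ factors, including the empty one. Then $|\Omega|=O(\log^Bn)$.

For $x\in H$ put $O_0:=\{x\}$ and $O_t:=O_{t-1}\cup O_{t-1}^{\,y_t}\subseteq x^H$.
If this set does not grow during one of the $D$ generating sequences, then it
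is $H$-invariant. So either $O_l=x^H$ or $|O_l|>D$.

If $x$ lies in a small class, it follows that $O_l=x^H$. If $x$ lies in a large
class, then $|x^H|\geq|x^G|/[G:H]>B$, and thus $|O_l|>B$. The first $O_t$ of
size at least $B$ is reached after fewer than $B$ steps of growth, and so it is
contained in $x^\Omega$. Hence in this case $|x^\Omega|\geq B$.

{\bf ii)} Divide $[0,1)$ into $K$ intervals $J$ of equal length. For $H\leq G$
let $H_J:=\{x\in H:\lambda(x)\in J\}$. Let $U(H,J)$ consist of those
$x\in H_J$ which lie in a small class and are least in $x^H$. Given an $H$-list
$\mathbf y$, let $V(\mathbf y,J)$ consist of those $x\in H_J$ which lie in a
large class and are least in $x^\Omega$.

In a small class, being least in $x^H$ does not depend on the labels. In a
large class, $x^\Omega$ consists of at least $B$ different cells. Therefore the
expectations satisfy
$$ \mathbb E|H_J|=\frac{|H|}K,\qquad
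\mathbb E\sum_{x\in U(H,J)}f(x)\leq\frac{f^*}K,\qquad
\mathbb E|V(\mathbf y,J)|\leq n\int_J(1-u)^{B-1}du. $$
Changing one label changes the first two variables by at most $D$. It changes
the third by at most $|\Omega|$, since conjugation by each $v\in\Omega$ is a
bijection.

By McDiarmid's inequality \cite{mcd}, a function of at most $n$ independent
variables, changing by at most $d$ with each of them, exceeds its mean by $u$
with probability at most $\exp(-2u^2/(nd^2))$. Here we take $u=n^{2/3}$ and
$d=O(\log^Bn)$. There are only $\exp(O(\log^2n))$ choices of $H$, $\mathbf y$
and $J$. So, for large $n$, we can fix distinct labels such that none of these
variables exceeds its mean by more than $n^{2/3}$.

{\bf iii)} Cut a reduced tuple into segments by (\ref{seglem}). By
(\ref{redlem}), its entries with label in $J$ are consecutive. If there are
any, they lie in a set $\Lambda_J$ chosen as follows.

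If they lie in one segment of kind II, generating $H$, let $\Lambda_J:=H_J$.

If they lie in one segment of kind III, with subgroup $H$, select an $H$-list
$\mathbf y$ as a subsequence of the $D$ blocks following it. By (\ref{redlem}),
each entry $x$ of the segment is least in $O_l\supseteq x^\Omega$. By i) we may
take $\Lambda_J:=U(H,J)\cup V(\mathbf y,J)$.

Otherwise they include the last entry of some segment, and we let
$\Lambda_J:=G_J$. This happens for at most $s$ intervals.

Let $\Lambda$ be the union of the sets $\Lambda_J$. Using
$\int_0^1(1-u)^{B-1}du=\frac1B$, we get
$$ \sum_{x\in\Lambda}f(x)\leq\frac nB+\Big(f^*+\frac nB\Big)+\frac{sn}K+2Kn^{2/3}
\leq f^*+\eta n $$
for large $n$. Finally, there are $\exp(O(\log^2n))$ possibilities for $\Lambda$.
\QED

\subsection{Corollary}\label{braidcor}
Let $b(G,g)$ be the number of braid orbits of weight at most $T$. For critical
$G$, and uniformly for $\beta$ in a compact subset of $(0,\infty)$, we have
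$$ \log b(G,g)\leq\frac{2g\beta}n+\max_{H\leq G}Z_H(\beta)+o(\sqrt g). $$

\subsection*{Proof}
Apply (\ref{alphathm}) to $f(x):=\varphi(\beta w(x))/\varphi(\beta/2)$, with
$f(1):=0$. By (\ref{redlem}) a reduced tuple is determined by its multiset of
entries. Now use \eqref{count} for each set $\Lambda\setminus\{1\}$.
\QED

\section{\bf Non-abelian groups}\label{nonabsec}

Let $k(G)$ be the number of conjugacy classes of $G$. Since $G$ has $n/|G'|$
linear characters, and all other irreducible characters have degree at least
$2$, we have
\begin{equation}\label{classes}
k(G)\leq\frac n4+\frac{3n}{4|G'|}.
\end{equation}
In particular $k(G)\leq\frac58n$ if $G$ is non-abelian.

\subsection{Proposition}\label{dichprop}
Let $G$ be a non-abelian group acting on $\Sigma_g$. Then
$\kappa(H)\leq0.96\cdot n$ for all $H\leq G$, or $n$ is a power of $2$ and
$n/8$ divides $g-1$.

\subsection*{Proof}
A class of elements of order $d$ contributes $d/(d-1)\leq2$ to $\kappa$. If
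$[G:H]\geq3$, then $\kappa(H)\leq\frac23n$.

Let $[G:H]=2$. If $H$ is an elementary abelian $2$-group, then $N(H)=n/8$
divides $g-1$ by (\ref{kulkarni}). Otherwise, as is well known, at most
$\frac34$ of the elements of $H$ satisfy $x^2=1$. Then
$\kappa(H)\leq\frac n2(2\cdot\frac34+\frac32\cdot\frac14)=\frac{15}{16}n$.
It remains to consider $H=G$.

{\bf i)} If $|G'|\geq4$, then \eqref{classes} gives
$\kappa(G)\leq2k(G)\leq\frac78n$.

{\bf ii)} Let $|G'|=3$, so that $k(G)\leq\frac n2$. If an involution $x$
centralizes $G'$, then it is the only involution in $xG'$. If it does not, then
$xG'$ is a single class. So there are at most $\frac n3$ classes of
involutions, and
$\kappa(G)\leq\frac32\cdot\frac n2+\frac12\cdot\frac n3=\frac{11}{12}n$.

{\bf iii)} Let $|G'|=2$. Then $G'$ is central, and $G=Q\times O$, where $Q$ is
a non-abelian $2$-group and $O$ is abelian of odd order. Suppose that $O\neq1$.
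Then $k(Q)\leq\frac5{24}n$ and $|O|\leq\frac n8$, and elements outside
$Q\cup O$ have order at least $6$. Hence
$$ \kappa(G)\leq\tfrac65k(G)+\tfrac45k(Q)+\tfrac3{10}|O|
\leq\big(\tfrac34+\tfrac16+\tfrac3{80}\big)n<0.96\cdot n. $$

Finally let $G=Q$. From $(xy)^4=x^4y^4[y,x]^6=x^4y^4$ we see that
$x\mapsto x^4$ is a homomorphism; let $R$ be its kernel. If $[G:R]\geq4$, then
$$ \kappa(G)\leq\tfrac87k(G)+\tfrac67|R|\leq\tfrac{13}{14}n. $$
If $R=G$, then $G$ has exponent $4$, and $N(G)\in\{\frac n4,\frac n8\}$. If
$[G:R]=2$, then $G$ has exponent $8$ and $R$ consists of the elements of
smaller order, so $N(G)=\frac n8$. In both cases (\ref{kulkarni}) applies.
\QED

\subsection{Theorem}\label{nonabthm}
If $G$ is non-abelian and critical, then $t(G,g)\leq\exp(\Phi(g)-c\sqrt g)$.

\subsection*{Proof}
We may assume that $G$ acts on $\Sigma_g$. By (\ref{handleprop}) it suffices to
prove the bound for $b(G,g)$.

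Suppose first that $\kappa(H)\leq0.96\cdot n$ for all $H\leq G$. Then
(\ref{braidcor}), with $\beta:=n\log2\cdot\sqrt{0.48/g}$, gives
$\log b(G,g)\leq(c_0\sqrt{0.96}+o(1))\sqrt g$. We are done by \eqref{cyclic}.

Otherwise, by (\ref{dichprop}), the elementary abelian $2$-group $E$ of order
$n/2$ belongs to $\mathcal A(g)$. Every subgroup of $G$ has at most $\frac58n$
classes, so
\begin{equation}\label{twogroup}
\log b(G,g)\leq\frac{2g\beta}n+\frac{5n}8\varphi(\beta/2)+o(\sqrt g).
\end{equation}

{\bf i)} Let $\nu\leq1$, and take $\beta:=2\nu/7$. The right hand side is at
most
$$ \big(\tfrac47+\tfrac58\nu\log(1+\tfrac7\nu)+o(1)\big)\sqrt g
\leq\big(\tfrac47+\tfrac58\log8+o(1)\big)\sqrt g<1.88\sqrt g. $$
Again we are done by \eqref{cyclic}.

{\bf ii)} Let $\nu\geq1$. We compare $G$ with $E$. Let $\beta_0$ attain
$$ S(E,g)=\frac{4g\beta_0}n+\Big(\frac n2-1\Big)\varphi(\beta_0/2), $$
and put $z:=e^{-\beta_0/2}$. By (\ref{critical}.ii) we have
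$\frac z{1-z}=\frac{16g}{n(n-2)}$. So $z=\frac{16}{16+\nu^2}+o(1)$ lies in
$[\frac1{700},\frac{19}{20}]$. Taking $\beta:=2\beta_0$ in \eqref{twogroup}
yields
$$ S(E,g)-\log b(G,g)\geq\frac n8\log\big((1-z)(1+z)^5\big)-o(\sqrt g). $$
The logarithm is concave in $z$, vanishes at $0$, and is positive at
$\frac{19}{20}$. Hence it is at least $c$ on our interval. Since
$S(E,g)\leq\Phi(g)$, the assertion follows.
\QED

\section{\bf The main result}\label{mainsec}

We can now compare all groups acting on $\Sigma_g$, using the functions $M(g)$
and $\Phi(g)$ of (\ref{approach}).

\subsection{Main Theorem}\label{mainthm}
There is $c>0$ such that, as $g\to\infty$:

{\bf a)} We have $t(g)=(1+O(e^{-c\sqrt g}))\cdot M(g)$.

{\bf b)} The proportion of types having a non-abelian group is
$O(e^{-c\sqrt g})$.

{\bf c)} We have $\log t(g)=\Phi(g)+O(g^{1/3}\log^2g)$.

\subsection*{Proof}
By (\ref{groups}) there are $\exp(O(\log^3g))$ groups to consider.

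By (\ref{redlem}), the number $b(G,g)$ is at most the number of multisets of
weight at most $T$. Hence, by (\ref{critical}.i) and (\ref{handleprop}), the
non-critical groups contribute at most $\exp((1+o(1))\sqrt g)$ to $t(g)$, and
also to $M(g)$. By \eqref{cyclic} this is $O(e^{\Phi(g)-c\sqrt g})$. The
critical non-abelian groups contribute $O(e^{\Phi(g)-c\sqrt g})$ by
(\ref{nonabthm}). A critical abelian group outside $\mathcal A(g)$ does not
act, by (\ref{kulkarni}). Summing (\ref{abthm}) over the remaining groups, we
obtain
$$ t(g)=M(g)+O\big(e^{\Phi(g)-c\sqrt g}\big), $$
where the error term also bounds the number of non-abelian types.

On the other hand, (\ref{lowerthm}) and (\ref{groups}) give a lower bound for
$M(g)$, while \eqref{count} and (\ref{critical}) give an upper bound:
$$ \Phi(g)-O(g^{1/3}\log^2g)\leq\log M(g)\leq\Phi(g)+O(\log^3g). $$
All three statements follow.
\QED

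\subsection{Corollary}
The number of equisymmetric strata of the moduli space of curves of genus $g$
is $(1+O(e^{-c\sqrt g}))\cdot M(g)$.

\subsection*{Proof}
The strata correspond to those types which occur as the full automorphism group
of a Riemann surface \cite{bro2}. By \cite{sin}, every signature with
$2h+r\geq5$ belongs to a maximal Fuchsian group, so all types with such a
signature occur. There are only $\exp(O(\log^3g))$ other types.
\QED

\section{\bf Examples: Special genera}\label{exsec}

Since $\kappa(A)\leq2|A|$, the estimates \eqref{kappa} and \eqref{cyclic} give
$$ c_0\sqrt g-O(g^{1/4})\leq\Phi(g)\leq4\log2\cdot\sqrt g. $$
We show that both bounds, and all values in between, are approached. Let
$\tau(n)$ be the number of divisors of $n$; recall that $\tau(n)=n^{o(1)}$.

\subsection{Typical genera}\label{typical}
Let $A$ be a critical abelian group of exponent $m$. As $A$ has a cyclic direct
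factor of order $m$, at most $dn/m$ of its elements have order $d$. Hence
$$ \kappa(A)\leq n+2\sum_{x\in A}\frac1{|x|}\leq n+4\tau(n)N(A), $$
and \eqref{kappa} yields
\begin{equation}\label{smallN}
S(A,g)\leq c_0\sqrt g+O(\tau(n)N(A)).
\end{equation}
Let $u$ be the powerful part of $g-1$, that is, the product of the prime powers
$p^i$ exactly dividing $g-1$ with $i\geq2$. If $A\in\mathcal A(g)$, then $N(A)$
divides both $um$ and $n/m$, so $N(A)^2\leq un$. For $u\leq g^{1/7}$ this gives
$N(A)=O(g^{9/28})$, and therefore
$$ \log t(g)=2\sqrt2\log2\cdot\sqrt g+O(g^{1/3}\log^2g). $$
The condition $u\leq g^{1/7}$ holds whenever $g-1$ is squarefree. It holds on a
set of density one, because the reciprocals of the powerful numbers have a
finite sum.

\subsection{Extremal genera}\label{extremal}
For $E=\Z_2^k$, of order $n$, we have $Z_E(\beta)=(n-1)\varphi(\beta/2)$. So
$S(E,g)$ is given by the formula in (\ref{critical}.iii), with the arguments
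$4g/n$ and $n-1$. If $n\sim2\sqrt g$, then $S(E,g)\sim4\log2\cdot\sqrt g$. For
$g=4^j+1$ we may take $k=j+1$, and both arguments are $2\sqrt g+O(1)$. Thus for
these genera
$$ \log t(g)=4\log2\cdot\sqrt g+O(g^{1/3}\log^2g). $$

\subsection{Theorem}
The set of limit points of $\log t(g)/\sqrt g$ is the interval
$[2\sqrt2\log2,\,4\log2]$.

\subsection*{Proof}
By (\ref{mainthm}) we may replace $\log t(g)$ by $\Phi(g)$, and we have seen
that all limit points lie in the interval. Let $v$ be large, and let
$g=1+2^vp$, where $p$ runs through the primes in $[2^{v+2},2^{2v}]$. If $p$
divided $N(A)$, then we would have $|A|\geq p^2>g$. Hence, for $|A|\leq g$, we
have $A\in\mathcal A(g)$ if and only if $A\neq0$ and $N(A)\mid2^v$.

Let $g<g'$ belong to consecutive primes. By the definition of $S$ we have
$S(A,g)\leq S(A,g')\leq\frac{g'}gS(A,g)$. As the maxima are attained by
critical groups, the same inequalities hold for $\Phi$. By the prime number
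theorem $g'/g\to1$ as $v\to\infty$, so $\Phi(g)/\sqrt g$ changes in steps of
size $o(1)$.

For the smallest prime, $\Z_2^{v+2}$ lies in $\mathcal A(g)$ and has order
$(2+o(1))\sqrt g$. So $\Phi(g)/\sqrt g\to4\log2$ by (\ref{extremal}). For the
largest prime we have $N(A)\leq2^v=O(g^{1/3})$, so $\Phi(g)/\sqrt g\to c_0$ by
\eqref{smallN}. Hence every value in between is a limit point.
\QED

\section{\bf Counting signatures}\label{sigsec}

We return to the number $a(g)$ of pairs consisting of a group and a signature,
for which \cite{aw} gives a quadratic lower bound. The idea of
(\ref{fillprop}) shows that it grows faster than any polynomial, though much
more slowly than $t(g)$.

\subsection{Theorem}
We have
$$ \log\log a(g)=(\log2+o(1))\cdot\frac{\log g}{\log\log g}. $$

\subsection*{Proof}
A signature of $G$ in genus $g$ is determined by the multiplicities of its
periods. The periods divide $n$, and each multiplicity is at most $2g+2$. So
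$G$ has at most $(2g+3)^{\tau(n)}$ signatures. The upper bound follows from
(\ref{groups}) and Wigert's estimate
$\log\tau(n)\leq(\log2+o(1))\log n/\log\log n$; see \cite[Thm.317]{hw}.

For the lower bound fix $0<\delta<1$. Let $n$ be the product of the first $k$
primes, where $k$ is largest such that $n\leq g^{1-\delta}$. By the prime
number theorem $k\sim(1-\delta)\log g/\log\log g$.

Let $\mathcal D$ be any set of composite divisors of $n$. For each
$d\in\mathcal D$ take a pair $(y,-y)$ of elements of order $d$ in $\Z_n$. As in
(\ref{fillprop}), we can adjoin fewer than $p$ such pairs of order $p$, for
each prime $p\mid n$, so that the resulting tuple $X$ makes
$$ h:=1+\frac{g-1}n-\frac{W(X)}2 $$
an integer. Since $W(X)=g^{o(1)}$, we have $h\geq1$. Placing a generator of
$\Z_n$ in a handle, we obtain a generating vector, whose signature determines
$\mathcal D$. Hence $a(g)\geq2^{2^k-k-1}$. Now let $\delta\to0$.
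\QED

\end{document}
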